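\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{2-vertices in $K_4^-$: a short proof of a theorem of\\ He, Wang and Yu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a 5-connected nonplanar graph, and let $y_2$ have degree 2 in an induced $K_4^-$ of $G$.
In proving the Kelmans-Seymour conjecture, He, Wang and Yu showed that, unless $G-y_2$ contains $K_4^-$ or $G$ has one exceptional
5-separation, $G$ contains a subdivision of $K_5$ that either does not branch at $y_2$ or uses only prescribed edges at $y_2$.
We give a short proof of this theorem from Menger's theorem, Euler's formula and the two paths theorem.
\end{abstract}

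\section{Introduction}

Graphs are finite and simple. We write $K_4^-$ for $K_4$ with one edge deleted, and $TK_5$ for a subdivision of $K_5$; the vertices of degree 4 in a $TK_5$ are its
{\it branch vertices}. Kelmans and Seymour conjectured that all 5-connected nonplanar graphs contain $TK_5$. Ma and Yu \cite{MY10,MY13} settled the case of graphs containing
$K_4^-$, and He, Wang and Yu \cite{HWY1,HWY2,HWY3,HWY4} settled the general case. The latter proof contracts a connected subgraph to one vertex, and then needs a $TK_5$ that survives when the
contraction is undone. When the contracted vertex has degree 2 in a $K_4^-$, this is supplied by the main theorem of \cite{HWY2}, which we reprove here.

\begin{theo}[He, Wang and Yu]\label{main}
Suppose that $G$ is a $5$-connected nonplanar graph in which $x_1,x_2,y_1,y_2$ induce $K_4^-$, with $y_1y_2\notin E(G)$. Then at least one of the following is true:
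\begin{itemize}
\item[$(i)$] Some $TK_5$ in $G$ does not have $y_2$ as a branch vertex.
\item[$(ii)$] $K_4^-\subseteq G-y_2$.
\item[$(iii)$] There is a $5$-separation $(G_1,G_2)$ of $G$ with $V(G_1\cap G_2)=\{y_2,a_1,a_2,a_3,a_4\}$ in which $G_2$ consists of the $8$-cycle $a_1b_1a_2b_2a_3b_3a_4b_4a_1$,
the $4$-cycle $b_1b_2b_3b_4b_1$, and the four edges $y_2b_i$.
\item[$(iv)$] For all distinct $w_1,w_2,w_3\in N(y_2)-\{x_1,x_2\}$, there is a $TK_5$ in $G-\{y_2v: v\notin \{w_1,w_2,w_3,x_1,x_2\}\}$.
\end{itemize}
\end{theo}

The proof in \cite{HWY2}, which is the only one we know of, relies on three results of \cite{HWY1} about apex graphs and special 5-separations, and on the Watkins-Mesner theorem \cite{WM67}.
It builds a configuration of eight paths and then analyzes it in twenty-one claims. We need none of these results, nor those of \cite{MY10,MY13}.

Instead we split the theorem into two independent parts. A {\it fragment} of a 4-connected graph $H$ is a set $D\subseteq V(H)$ with $|D|\ge 2$, $|N(D)|=4$ and $D\cup N(D)\ne V(H)$.
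Let $J(D)$ be the subgraph formed by the edges with an end in $D$. We call $D$ {\it planar} if $J(D)$ can be drawn in a closed disc with $N(D)$ on the boundary.
The first part (Lemma~\ref{planar}) disposes of planar fragments of $G-y_2$. It is the only place where $(i)$--$(iii)$ occur. The second part is the following statement about 4-connected graphs.

\begin{theo}\label{four}
Let $H$ be a $4$-connected nonplanar graph with no planar fragment. Let $x_1x_2y_1x_1$ be a triangle in $H$ such that $y_1$ has degree at least $5$, and let $W$ be a set of three
vertices outside this triangle. Let $H^+$ be obtained from $H$ by adding a vertex $y_2$ with neighborhood $W\cup\{x_1,x_2\}$. Then $H^+$ contains $TK_5$.
\end{theo}

As in \cite{MY10,MY13,HWY2}, we start from an induced path $X$ between $x_1$ and $x_2$ with $H-X$ 2-connected. There are two new ingredients.
First, we choose $X$ inside the 2-cut of $H-\{x_1,x_2\}$ closest to $W$, which quickly reduces the problem to the case $W\subseteq V(X)$.
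Second, in that case we keep $X$ instead of rerouting it through $y_2$. Then $y_2$ is the hub of a wheel with rim $X\cup x_1x_2$, and we convert a cross over the rim into a $TK_5$.
Every $TK_5$ in the proof of Theorem~\ref{four} has one of two shapes (Lemma~\ref{shapes}).

Several ideas are borrowed. The construction in Lemma~\ref{planar} (a minimal planar side, a facial wheel, three paths and a fan) is that of Aigner-Horev and Krakovski \cite{AK10};
see also \cite{KMY15,HWY1}. We give shorter arguments for the existence of the wheel and the paths. Lemma~\ref{nonsep} is a variant of \cite[Lemma 3.1]{HWY2}, which goes back to \cite{CY03,KLY05}
and to Tutte's rerouting method \cite{Tu63}. The first shape in Lemma~\ref{shapes} and the configuration in Lemma~\ref{forbid}(b) have counterparts throughout \cite{HWY2}. The fan argument in Lemma~\ref{onX} is the easy part of the
Watkins-Mesner theorem, and Lemma~\ref{cycle} is in the spirit of Yu's work on three disjoint paths \cite{Yu03}.

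Section 2 states the tools we quote, and Section 3 treats planar fragments. The path $X$ is found in Section 4, and crosses over $X$ are studied in Section 5. Both theorems are proved in Section 6.

\section{Previous results}

For a set $D$ of vertices, $N(D)$ consists of the vertices outside $D$ with a neighbor in $D$. For a path $P$, we let $uPv$ be its subpath between $u$ and $v$, and $\Int(P)$ be $P$ with its ends deleted.
A path {\it from $A$ to $A'$} meets $A$ only in its first vertex and $A'$ only in its last. If $B\subseteq H$ and $S\subseteq V(H)$, then $B+S$ is obtained from $B$ by adding the vertices of $S-V(B)$ and
all edges of $H$ between these vertices and $B$.

We use Menger's theorem and its standard consequences freely. In particular, in a 2-connected graph any two vertices lie on a cycle, and are joined by a path through any third vertex.
Such a graph stays 2-connected if we add a vertex with at least two neighbors, or replace one side of a 2-separation by a path.

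A {\it cross} on a sequence $v_1,\ldots,v_n$ of distinct vertices is a pair of disjoint paths, one between $v_h$ and $v_j$ and one between $v_i$ and $v_k$, with $h<i<j<k$.
We always take a cross to be minimal, so that no term of the sequence is an internal vertex of either path. We need the two paths theorem (see \cite{Se80}) in the form given by Robertson, Seymour and Thomas \cite[(2.4)]{RST93}.

\begin{lem}\label{2path}
Let $v_1,\ldots,v_n$ be distinct vertices of a graph $F$, and suppose that $|N(D)|\ge 4$ for all $D\subseteq V(F)-\{v_1,\ldots,v_n\}$ with $|D|\ge 2$.
Then $F$ has a cross on $v_1,\ldots,v_n$, or $F$ can be drawn in a closed disc with $v_1,\ldots,v_n$ on the boundary in this order.
\end{lem}

Thus, if a fragment $D$ is not planar, then for every partition of $N(D)$ into two pairs, $J(D)$ has disjoint paths joining these pairs. Both paths have internal vertices.

We also need the simplest case of Perfect's refinement \cite{Pe68} of Menger's theorem. (For $u\ne u'$, apply the case $u=u'$ to a new vertex adjacent to $u$ and $u'$.)

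\begin{lem}\label{perfect}
Let $F$ be $2$-connected, $T\subseteq V(F)$ with $|T|\ge 2$, and $u,u'\in V(F)-T$. If some path from $u$ to $T$ ends at $t$, then there are two paths to $T$, starting at $u$ and $u'$,
one of which ends at $t$. They are disjoint, apart from their common start when $u=u'$.
\end{lem}

\section{Planar fragments}

\begin{lem}\label{planar}
Let $G$ be $5$-connected, $y_2\in V(G)$, and $H=G-y_2$. Suppose $K_4^-\not\subseteq H$. If $H$ is planar or has a planar fragment, then $(i)$ or $(iii)$ of Theorem~\ref{main} holds.
\end{lem}

\pf Consider a 2-connected plane subgraph of $H$ with at least four vertices. A vertex $v$ of degree $d$ in it is incident with at most $\lfloor d/2\rfloor$ triangular faces.
Put $\mu(v)=4-d+\frac13\lfloor d/2\rfloor$. This equals $\frac73,\frac43,\frac23$ for $d=2,3,4$, and is negative for $d\ge 5$. Euler's formula says that $\sum_v(4-d(v))+\sum_f(4-|f|)=8$, where $|f|$ is the length of the face $f$. Hence
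$$\sum_v\mu(v)\ \ge\ 8+\sum_{|f|\ge 4}(|f|-4).\eqno{(*)}$$
If $H$ is planar, then by $(*)$ it has at least twelve vertices of degree 4. Deleting one of them and its neighbors from $V(H)$ leaves a planar fragment.

So in either case we may choose a minimal planar fragment $D$. Let $A=N(D)$, $J=J(D)$ and $z\in V(H)-(D\cup A)$. Draw $J$ in a disc with $A$ on the boundary, and let $J^*$ be the plane graph obtained by
joining $z$ to the four vertices of $A$ outside the disc.

\begin{itemize}
\item[(1)] Every nonempty $D'\subseteq D$ has at least four neighbors in $H$, and at least five if $|D'|\ge 2$ and $D'\ne D$.
\end{itemize}
The first assertion holds as $H$ is 4-connected. If $|D'|\ge2$ and $|N(D')|=4$, take four paths in $H$ from $z$ to $N(D')$ sharing only $z$. In each, replace the part up to its last vertex in $A$ by an edge of $J^*$.
The resulting paths show that all of $N(D')$ is incident with the face of $J(D')$ containing $z$. So $D'$ is a planar fragment, and $D'=D$.

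\begin{itemize}
\item[(2)] $J$ is 2-connected.
\end{itemize}
If $|D|=2$, then $H$ contains $K_4^-$ or $J^*$ contains $K_{3,3}$, according as the two vertices of $D$ are adjacent or not. So $|D|\ge3$. Each vertex of $A$ has at least two neighbors in $D$, since otherwise deleting its only neighbor from $D$ contradicts (1).
Thus, after deleting at most one vertex from $J$, every component meets $D$. By (1), every component then contains at least three vertices of $A$, so there is only one.

\begin{itemize}
\item[(3)] We may assume that some vertex $v$ of degree 4 in $J$ is not on the outer cycle of $J$.
\end{itemize}
Suppose there is none. The outer cycle contains the independent set $A$, so it has length $\ell\ge 8$. By $(*)$,
$$\ell+4\le \sum_{u\in V(J)}\mu(u)\le 4\cdot\tfrac73+(\ell-4)\cdot\tfrac23,$$
that is, $\ell\le 8$. So equality holds throughout. Hence the outer cycle is a spanning cycle $a_1b_1a_2b_2a_3b_3a_4b_4a_1$, where the $a_i\in A$ have degree 2 and the $b_i$ have degree 4.
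Its chords form a 4-cycle on the $b_i$, which by planarity is $b_1b_2b_3b_4b_1$. Each $b_i$ is adjacent to $y_2$, as $G$ is 5-connected. So $(iii)$ holds with $G_1=G-D$.

\begin{itemize}
\item[(4)] The boundaries of the four faces of $J$ at $v$, with $v$ deleted, form a cycle $C$.
\end{itemize}
Otherwise two of these faces share a vertex $u\ne v$ such that $uv$ is not an edge common to both. A simple closed curve through $u$, $v$ and these two faces has a neighbor of $v$ on each side.
The vertices inside it form a subset of $D$ with at most two neighbors, contrary to (1).

\begin{itemize}
\item[(5)] $J':=J-v-(V(C)-N(v))$ has three disjoint paths from $N(v)$ to $A$.
\end{itemize}
Suppose instead that $S\subseteq V(J')$, with $|S|\le 2$, meets all such paths. Let $R$ be the component of $J^*-(V(C)\cup S)$ containing $z$, and let $U=N_{J^*}(R)-S$.
Then $U\subseteq V(C)-N(v)$ by the choice of $S$, and $A\subseteq V(R)\cup U\cup S$. For each component $Q$ of $C-U$, let $K_Q$ be the component of $J^*-v-R-U$ containing $Q$.

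The graphs $K_Q$ are distinct, and the only neighbors of $K_Q$ in $U$ are the at most two vertices of $N_C(Q)$. This is clear if $|U|\le1$. Otherwise the two vertices of $N_C(Q)$ are joined by a path through $R$,
and this path separates $Q$ from the rest of $C$ in $J^*-v$, because $C$ bounds a face there. Therefore $D_Q:=V(K_Q)-S$ is a subset of $D-\{v\}$, and
$$N(D_Q)\subseteq \{v\}\cup N_C(Q)\cup (S\cap V(K_Q)).$$

Suppose one component $Q$ contains $N(v)$. Then $D_Q\cup\{v\}$ has at least three vertices, and all its neighbors lie in $N_C(Q)\cup S$. By (1) it equals $D$, and $|N_C(Q)|=2$.
Now $C-Q$ contains an edge with no end in $D$, which is impossible.

So at least two components $Q$ meet $N(v)$. For each of them $K_Q$ meets $S$, by (1). Hence there are exactly two, and each $K_Q$ contains one vertex of $S$. Choose $Q$ containing at least two vertices of $N(v)$.
By (1), $|D_Q|\le 1$. So $Q$ is an edge $v_1v_2$ with $D_Q=\{v_1\}$, and $v_1$ is adjacent to both vertices of $N_C(Q)$. Then $v_1v_2$ lies in one triangle with $v$ and in another with a vertex of $N_C(Q)$.
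This $K_4^-$ proves (5).

\medskip
Let the paths in (5) start at $v_1,v_2,v_3$; they have no other vertices on $C$. Note that $vy_2\in E(G)$, as $v$ has degree 4 in $H$. Take five paths in $G$ from $z$ to $A\cup\{y_2\}$ sharing only $z$; they avoid $D$.
Four of them, the paths in (5), the cycle $C$ and the edges $vv_1,vv_2,vv_3,vy_2$ form a $TK_5$ with branch vertices $v,v_1,v_2,v_3,z$. So $(i)$ holds. \qed

\section{Nonseparating paths}

From now on $H$ contains a triangle $x_1x_2y_1x_1$ and a set $W=\{w_1,w_2,w_3\}$ of three further vertices, and $H^+$ and $y_2$ are as in Theorem~\ref{four}. An {\it $x$-path} is a path between $x_1$ and $x_2$ in $H-x_1x_2$.
It is {\it induced} if it is induced in $H-x_1x_2$.

\begin{lem}\label{shapes}
$H^+$ contains $TK_5$ in each of the following cases:
\begin{itemize}
\item[$(i)$] A cycle through $y_1$ and $y_2$ in $H^+-\{x_1,x_2\}$ meets an $x$-path in exactly one vertex $v$, and $v\ne y_1$.
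\item[$(ii)$] $H$ has a cycle $C$ containing $W$, and three disjoint paths from $W$ to $\{x_1,x_2,y_1\}$ that meet $C$ only in $W$.
\end{itemize}
\end{lem}

\pf In $(i)$, add the five edges of the $K_4^-$; the branch vertices are $v,x_1,x_2,y_1,y_2$. In $(ii)$, add the edges $x_1x_2$, $x_1y_1$, $x_1y_2$ and the three edges $y_2w_i$; the branch vertices are $x_1,y_2,w_1,w_2,w_3$. \qed

\begin{lem}\label{nonsep}
Suppose $H$ is $4$-connected and has no planar fragment. Let $B_0$ be a $2$-connected subgraph of $H$ disjoint from some $x$-path. Then there is an induced $x$-path $X$ such that $H-X$ is $2$-connected and contains $B_0$.
\end{lem}

\pf Choose an $x$-path $X$ disjoint from $B_0$ so that, in order of priority, the block $B$ of $H-X$ containing $B_0$ is largest, the component $B^*$ of $H-X$ containing $B$ is largest, and $X$ is shortest. Then $X$ is induced.

Call the components of $H-X-B$ {\it flaps}, and suppose that one exists. A flap $F$ has at most one neighbor in $B$, so it has at least three on $X$. Its {\it span} is the minimal subpath of $X$ containing these neighbors,
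and its {\it gap} is the interior of its span. We may {\it reroute} $X$ through $F$ by replacing the span with a path through $F$.

\begin{itemize}
\item[(1)] Every flap has a neighbor in $B$.
\end{itemize}
The gap of a flap with no neighbor in $B$ has no neighbor in $B^*$, since otherwise rerouting enlarges $B^*$. Suppose such a flap exists, and extend its span to a maximal subpath $pXq$ whose interior has no neighbor in $B^*$.
A flap adjacent to $\Int(pXq)$ has no neighbor in $B$, so its span lies in $pXq$ by maximality. Thus $\{p,q\}$ is a cut in $H$, a contradiction.

\medskip
Say that $u\in V(X)$ {\it sees} $c\in V(B)$ if $uc\in E(H)$ or some flap is adjacent to both.

\begin{itemize}
\item[(2)] For each flap $F$, the vertices of its gap together see at most one vertex of $B$ by means of edges or of flaps other than $F$.
\end{itemize}
Otherwise, rerouting through $F$ enlarges $B$.

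\medskip
Fix a flap. By (2), there are distinct $c,c'\in V(B)$ such that its gap sees only vertices of $\{c,c'\}$. Extend this flap to a maximal family ${\cal F}$ of flaps such that the union of their spans is a path $pXq$
whose interior sees only vertices of $\{c,c'\}$. Each member of ${\cal F}$ has a neighbor in its own gap. So by (1), its neighbor in $B$ is $c$ or $c'$.

Let $F$ be any flap adjacent to $\Int(pXq)$. Its neighbor in $B$ is also $c$ or $c'$. If its span is not contained in $pXq$, then its gap contains $p$ or $q$, which sees $c$ or $c'$ by means of a member of ${\cal F}$;
so by (2) its gap sees only vertices of $\{c,c'\}$. In either case $F\in{\cal F}$, by maximality.

Hence the vertices of $\Int(pXq)$ and of the members of ${\cal F}$ form a set $D$ with $|D|\ge2$ and $N(D)\subseteq\{p,q,c,c'\}$. As $|V(B)|\ge3$, the set $D$ is a fragment.
So $J(D)$ has disjoint paths from $p$ to $q$ and from $c$ to $c'$. Replacing $pXq$ by the first of these enlarges $B$ by the second, a contradiction. \qed

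\medskip
Let $F\subseteq H$ be 2-connected and contain $W\cup\{y_1\}$. A {\it neck} of $F$ is a set $S$ of two vertices of $F-y_1$ that meets every path in $F$ from $W$ to $y_1$.
Its {\it inside} $I(S)$ is the set of vertices in those components of $F-S$ that meet $W$. Note that $I(S)\neq\emptyset$, and that $F-I(S)$ has a path through $y_1$ joining the two vertices of $S$.
A neck $S$ is {\it tight} if, for every $d\in I(S)$, there are three disjoint paths from $W$ to $S\cup\{d\}$ in $F[I(S)\cup S]$.

\begin{lem}\label{neck}
If $F$ has a neck, then it has a tight neck. If $S$ is a tight neck and $S'$ is any neck, then $I(S)\subseteq I(S')$.
\end{lem}

\pf Choose a neck $S$ with $I(S)$ minimal. If the three paths do not exist for some $d\in I(S)$, then a set $S'$ of at most two vertices separates $W$ from $S\cup\{d\}$ in $F[I(S)\cup S]$.
Then $S'$ is a neck with $I(S')\subseteq I(S)-\{d\}$, a contradiction. So $S$ is tight.

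Now let $S$ be any tight neck, and $d\in I(S)$. Extend the two paths that end in $S$ to paths from $W$ to $y_1$ sharing only $y_1$. Every neck $S'$ has a vertex on each of these, so it misses the path to $d$. Hence $d\in I(S')$. \qed

\begin{lem}\label{onX}
Suppose $H$ satisfies the hypotheses of Theorem~\ref{four} and $H^+$ contains no $TK_5$. Then there is an induced $x$-path $X$ such that $W\subseteq V(X)$, $y_1\notin V(X)$, and $H-X$ is $2$-connected.
\end{lem}

\pf Let $F=H-\{x_1,x_2\}$, which is 2-connected.

\begin{itemize}
\item[(1)] There is an induced $x$-path $X$ such that $B:=H-X$ is 2-connected and contains $y_1$, and such that $\Int(X)$ lies in the inside of every neck of $F$.
\end{itemize}
First suppose $F$ has no neck. As $H-y_1$ is 3-connected, it contains two internally disjoint $x$-paths. From each of three neighbors of $y_1$ in $F$, take a path in the connected graph $F-y_1$ to the union of these $x$-paths.
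Two of the three end on the same $x$-path, so some cycle through $y_1$ avoids the other $x$-path. Apply Lemma~\ref{nonsep} to this cycle.

Now let $S=\{s,t\}$ be a tight neck of $F$. Then $N_H(I(S))=\{x_1,x_2,s,t\}$. If $I(S)=\{d\}$, then $W=\{d,s,t\}$. In this case $sdy_2t$ and a path in $F-d$ from $s$ to $t$ through $y_1$ form a cycle meeting $x_1dx_2$ only in $d$,
contrary to Lemma~\ref{shapes}$(i)$. So $I(S)$ is a fragment, and $J(I(S))$ contains an $x$-path and a disjoint path $Q$ from $s$ to $t$. Apply Lemma~\ref{nonsep} to the 2-connected graph $(F-I(S))\cup Q$.
The resulting path $X$ has its interior in $I(S)$, and (1) follows from Lemma~\ref{neck}.

\medskip
For each vertex $u$ of $\Int(X)$, the graph $B+u$ is 2-connected, since $u$ has at least two neighbors in $B$. By Lemma~\ref{shapes}$(i)$,

\begin{itemize}
\item[(2)] no path in $B+u$ with both ends in $W$ contains both $u$ and $y_1$.
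\end{itemize}
If $w_i\in V(X)$ and $w_j\in V(B)$, then a path in $B+w_i$ from $w_i$ to $w_j$ through $y_1$ contradicts (2). So we may assume $W\subseteq V(B)$, and we derive a contradiction.

Let $u$ be a vertex of $\Int(X)$, and let $Z$ be a cycle in $B+u$ through $u$ and $y_1$. By (2), two disjoint paths in $B+u$ from $W$ to $Z$ cannot end on the same one of the two subpaths of $Z$ between $u$ and $y_1$.
Hence there are no three such paths, and if there are two then neither contains $u$ or $y_1$. There are two, by 2-connectedness. So by Menger's theorem, some set $S_u$ of two vertices, containing neither $u$ nor $y_1$, separates $W$ from $Z$ in $B+u$.
Thus $S_u$ is a neck of $B$ whose inside contains no neighbor of $u$.

Let $S$ be a tight neck of $B$. By Lemma~\ref{neck}, its inside has no neighbor in $\Int(X)$. So $S$ is also a neck of $F$, with the same inside. This contradicts (1). \qed

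\section{An intermediate substructure}

In this section $H$ need not be 4-connected. We call $(H,X)$ a {\it frame} if
\begin{itemize}
\item $H^+$ contains no $TK_5$,
\item $X$ is an induced $x$-path containing $W$, and
\item $B:=H-X$ is 2-connected, contains $y_1$, and contains at least two neighbors of each vertex of $W$.
\end{itemize}
We order $V(X)$ along $X$, and choose the notation so that $x_1<w_1<w_2<w_3<x_2$. The {\it reflection} of the frame is obtained by exchanging $x_1$ with $x_2$ and $w_1$ with $w_3$, and reversing the order.
An {\it $ac$-link} is a path from $a$ to $c$ in $B+\{a,c\}$. A link with both ends on $X$ has an internal vertex.

\begin{lem}\label{forbid}
A frame contains none of the following:
\begin{itemize}
\item[{\rm (a)}] A $w_1w_3$-link disjoint from a $w_2y_1$-link.
\item[{\rm (b)}] A path $P$ in $B+\{a,b,w_3\}$ from $a$ to $b$ through $w_3$ and then $y_1$, where $a<b<w_3$ and $a<w_2$.
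\item[{\rm (c)}] An $aw_j$-link $P$ disjoint from a $bw_k$-link $Q$ through $y_1$, where $a<b\le w_1$ and $\{j,k\}=\{2,3\}$.
\end{itemize}
\end{lem}

\pf In (a), Lemma~\ref{shapes}$(ii)$ applies to the cycle formed by $w_1Xw_3$ and the first link, with the paths $w_1Xx_1$, $w_3Xx_2$ and the second link.
In (b), the $x$-path $x_1Xa\cup aPw_3\cup w_3Xx_2$ meets the cycle $w_3Pb\cup bXw_2\cup w_2y_2w_3$ only in $w_3$.
In (c), the $x$-path $x_1Xa\cup P\cup w_jXx_2$ meets the cycle $w_1Xb\cup Q\cup w_kXw_3\cup w_3y_2w_1$ only in $w_3$. So Lemma~\ref{shapes}$(i)$ applies in both cases. \qed

\medskip
We refer to these configurations simply as (a), (b) and (c). A {\it crossing} is a triple $(a,b,c)$ with $a<b<c$ for which some $ac$-link is disjoint from some $by_1$-link. It is {\it standard} if $a<w_2$ and $c=w_3$.
By a {\it cross over $X$} we mean a cross in $H-x_1x_2$ on the sequence consisting of the vertices of $X$, in order, followed by $y_1$.

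\begin{lem}\label{standard}
If a frame has a cross over $X$, then it or its reflection has a standard crossing.
\end{lem}

\pf The two paths of the cross are links, as $X$ is induced. If $y_1$ is not one of their ends, take a path in $B$ from $y_1$ to the cross, and use it to replace one end by $y_1$. So there is a crossing.

\begin{itemize}
\item[(1)] Let $(a,b,c)$ be a crossing with $b<w_3$ and $c\ne w_3$. Then $(a,b,w_3)$ is a crossing, or $b,c,w_3$ in increasing order form a crossing.
\end{itemize}
Let $P$ be an $ac$-link and $Q$ a disjoint $by_1$-link, and let $b'$ be the neighbor of $b$ on $Q$. If $b'=y_1$, then a link from $w_3$ to $\Int(P)$ avoiding $y_1$ shows that $(a,b,w_3)$ is a crossing.
Otherwise we apply Lemma~\ref{perfect} in $B+w_3$, using the path $Q-b$. If $c<w_3$, take disjoint paths from $\{y_1,w_3\}$ to $\Int(P)\cup\{b'\}$, one ending at $b'$. They give the crossing $(a,b,w_3)$ or $(b,c,w_3)$,
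according as $y_1$ or $w_3$ is joined to $b'$. If $c>w_3$, take disjoint paths from $\{b',w_3\}$ to $\Int(P)\cup\{y_1\}$, one ending at $y_1$. They give the crossing $(a,b,w_3)$ or $(b,w_3,c)$,
according as $b'$ or $w_3$ is joined to $y_1$. This proves (1).

\medskip
Choose a crossing $(a,b,c)$ that includes as many of $w_1,w_3$ as possible. If $a\ge w_2$ or $b\ge w_3$, then $c>w_2$ and $b>w_1$. So, reflecting if necessary, we may assume $a<w_2$ and $b<w_3$.
We are done if $(a,b,w_3)$ is a crossing. Otherwise $b,c,w_3$ form a crossing by (1), and our choice forces $a=w_1$. If $c>w_2$, then the original crossing is standard in the reflection.
If $c\le w_2$, then $(b,c,w_3)$ is standard. \qed

\medskip
The next lemma, valid in any graph, lets us combine a standard crossing with a cycle through $w_3$ and $y_1$.

\begin{lem}\label{cycle}
Let $a,b,w,r$ be distinct vertices of a graph $F$. Suppose $F$ has disjoint paths $P$ from $a$ to $w$ and $Q$ from $b$ to $r$, and $F-\{a,b\}$ has a cycle through $w$ and $r$. Then one of the following holds:
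\begin{itemize}
\item[$(i)$] $F$ has a path from $a$ to $b$ through $w$ and then $r$.
\item[$(ii)$] $F-\{a,b\}$ has a cycle $Z$ through $w$ and $r$ such that the first vertices $a'$ of $P$ and $b'$ of $Q$ on $Z$ lie in different components of $Z-\{w,r\}$.
\end{itemize}
\end{lem}

\pf If $wr\in E(F)$ then $(i)$ holds, so assume not. Choose a cycle $Z$ in $F-\{a,b\}$ through $w$ and $r$ so that $aPa'\cup bQb'$ is maximal. Let $Z_1,Z_2$ be its two subpaths from $r$ to $w$.
We may assume that $a',b'\in V(Z_1)$. If $b'$ precedes $a'$ on $Z_1$, then $aPa'\cup a'Z_1w\cup Z_2\cup rZ_1b'\cup b'Qb$ gives $(i)$. So $r,a',b',w$ are distinct and occur on $Z_1$ in this order.

Let $F'=F-(aPa'-a')-(bQb'-b')$. By maximality, neither $F'-a'$ nor $F'-b'$ has a cycle through $r$ and $w$. So there are vertices $z,z'$ of $\Int(Z_2)$ such that each of $\{a',z\}$ and $\{b',z'\}$ separates $r$ from $w$ in $F'$.
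Let $C_r$ be the component of $F'-\{a',z\}$ containing $r$, and let $C_w$ be the component of $F'-\{b',z'\}$ containing $w$.

Since $b'\notin V(C_r)$, the path $b'Qr$ contains $z$, and $b'Qz$ avoids $C_r$. Similarly, $a'Pw$ contains $z'$, and $a'Pz'$ avoids $C_w$. Now $a'Pw$ avoids $z$ and ends at $w$, so it avoids $C_r$. Similarly, $b'Qr$ avoids $C_w$.
In particular $z'\notin V(C_r)\cup\{z\}$, so $r,z,z',w$ occur on $Z_2$ in this order. Therefore
$$(rZ_1a'\cup a'Pz'\cup z'Z_2w)\ \cup\ (rZ_2z\cup zQb'\cup b'Z_1w)$$
is a cycle in $F'$, and it satisfies $(ii)$. \qed

\medskip
A {\it jump} in a frame is a pair $(Z,Y)$, where $Z$ is a $w_1w_3$-link through $y_1$, and $Y$ is a link from some $u<w_1$ to a vertex $g$ of $\Int(y_1Zw_3)$, meeting $Z$ only in $g$.

\begin{lem}\label{jump}
If a frame has a standard crossing $(a,b,w_3)$, then $a<w_1$ and the frame has a jump.
\end{lem}

\pf We first observe that
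\begin{itemize}
\item[(1)] $B-y_1$ does not have two disjoint connected subgraphs that are each adjacent to all of $w_1,w_3,y_1$.
\end{itemize}
Indeed, as $B-y_1$ is connected, $w_2$ would have a link to one of them avoiding the other and $y_1$, and this gives (a).

\medskip
Apply Lemma~\ref{cycle} to $B+\{a,b,w_3\}$, with $w=w_3$ and $r=y_1$. Its first outcome is (b). So there are internally disjoint $w_3y_1$-links $Z_1,Z_2$, and disjoint links $Y_1,Y_2$ from $\{a,b\}$ to $Z_1\cup Z_2$, such that $Y_i$ ends in $\Int(Z_i)$.
Let $A_i=\Int(Z_i)\cup(Y_i-\{a,b\})$. These are disjoint connected subgraphs of $B-y_1$, each adjacent to $w_3$ and $y_1$.

Since $B-y_1$ is connected, we may assume by symmetry that $w_1$ has a link to $\Int(Z_1)$ avoiding $A_2$ and $y_1$. By Lemma~\ref{perfect}, $B+w_1$ has paths $M_1,M_2$ from $w_1$ to $(Z_1-w_3)\cup A_2$, sharing only $w_1$,
with $M_1$ ending in $\Int(Z_1)$. Let $u\in\{a,b\}$ be the first vertex of $Y_2$. Applying (1) with $\Int(Z_1)\cup(M_1-w_1)$ as one of the subgraphs, we see that $u\ne w_1$ and that $M_2$ does not end in $A_2$.
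So $Z_1\cup M_1\cup M_2$ contains a path $M$ from $w_3$ through $w_1$ to $y_1$, and $M$ avoids $A_2$.

If $u>w_1$, then $M$ followed by a $y_1u$-link through $A_2$ is (b) in the reflection. Hence $a\le u<w_1$, and $(w_1My_1\cup Z_2,\,Y_2)$ is a jump. \qed

\begin{lem}\label{beyond}
If a frame has a jump, then $B+W$ has a neck $S$ such that some vertex of $B-y_1$ outside $I(S)\cup S$ has degree at least $3$ in $H$.
\end{lem}

\pf Let $(Z,Y)$ be a jump, with $u$ and $g$ as in the definition. Put $L=w_1Zy_1$ and $R=w_3Zy_1$, and let $K$ be the component of $(B+W)-Z$ containing $w_2$.
Let $s$ be the vertex of $L$ nearest to $y_1$ with a neighbor in $K$, or $s=w_1$ if there is none. Define $t$ on $R$ in the same way, with $t=w_3$ if there is none. Choose the jump so that $sZt$ is shortest.

\begin{itemize}
\item[(1)] $g$ lies in $\Int(tRy_1)$.
\end{itemize}
Note that $Y$ avoids $K$, as otherwise a $uw_2$-link and $Z$ form (c). Suppose $g\in V(w_3Rt)$. Then $t\ne w_3$, so there is a $tw_2$-link $M$ through $K$. If $g\ne t$, then $Y\cup gRw_3$ and $w_1Zt\cup M$ form (c).
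If $g=t$, then the $x$-path $x_1Xu\cup Y\cup gRw_3\cup w_3Xx_2$ meets the cycle $w_1Zt\cup M\cup w_2y_2w_1$ only in $t$, contrary to Lemma~\ref{shapes}$(i)$. This proves (1).

\medskip
By (1), $t\ne y_1$, and hence $s\ne y_1$. So $\Int(sZt)$ contains $y_1$ and $g$. As $g$ has degree at least 3, it suffices to show that $\{s,t\}$ separates $W$ from $\Int(sZt)$ in $B+W$.

Suppose not. Since $K$ has no neighbor in $\Int(sZt)$, there is a path $M$ in $(B+W)-K$ from some $e\in V(Z-sZt)$ to some $f\in V(\Int(sZt))$, meeting $Z$ only in its ends.

Suppose $e\in V(L)$. Then $s\ne w_1$, so $K$ and $sLy_1$ give a $w_2y_1$-link. To avoid (a), $M$ must be disjoint from $(R\cup Y)-y_1$; in particular $f\in V(L)$. Let $Z'$ be obtained from $Z$ by replacing $eZf$ with $M$. Then $(Z',Y)$ is a jump.

Now suppose $e\in V(R)$. Then $t\ne w_3$, so $K$ and $tRy_1$ give a $w_2y_1$-link, and $f\in V(R)$ to avoid (a). Define $Z'$ as before. The path $Y\cup gRt$ meets $Z'$, since otherwise it extends through $K$ to a $uw_2$-link
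that forms (c) with $Z'$. Its initial segment up to $Z'$ ends in $\Int(y_1Z'w_3)$, and so forms a jump with $Z'$.

In both cases, the component of $(B+W)-Z'$ containing $w_2$ includes $K\cup\Int(eZf)$, and hence is adjacent to $f$. So the new jump contradicts the minimality of $sZt$. \qed

\section{Finding $TK_5$}

\noindent{\it Proof of Theorem~\ref{four}.} Suppose $H^+$ contains no $TK_5$. By Lemma~\ref{onX} there is a frame $(H,X)$; let $B=H-X$.

If $B+W$ has no neck, then by Lemmas~\ref{standard}, \ref{jump} and \ref{beyond} there is no cross over $X$. Lemma~\ref{2path} then gives a drawing of $H-x_1x_2$ in a disc with $x_1$ and $x_2$ on the boundary.
So $H$ is planar, a contradiction.

Hence $B+W$ has a tight neck $S=\{s,t\}$. We have $S\subseteq V(B)$, because each $B+w_i$ is 2-connected. Let $B_0=I(S)-W$ and $B_1=B[B_0\cup S]$, and let $U$ be a path in $B-B_0$ from $s$ to $t$ through $y_1$.
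All neighbors of $W$ in $B$ lie in $B_1$. If $B_0=\emptyset$, then $w_1sw_3$ and $w_2t\cup tUy_1$ form (a); so $B_0\ne\emptyset$. Each component of $B[B_0]$ is adjacent to both $s$ and $t$, so $B_1$, $B_1-s$ and $B_1-t$ are connected.
Let $c_1Xc_2$, with $c_1<c_2$, be the minimal subpath of $X$ containing $W$ and all neighbors of $B_0$ on $X$.

\begin{itemize}
\item[(1)] No vertex of $\Int(c_1Xc_2)$ has a neighbor in $B-B_1$.
\end{itemize}
Suppose $b$ is such a vertex. Then $b\notin W$. Whichever vertex of $S$ is named $s$, the graph $B-s$ is connected. So there is a link $Q$ from $b$ to $U$ that avoids $B_0\cup\{s\}$; let $g$ be its end on $U$.

If $w_1<b<w_3$, then $Q\cup gUy_1$ is disjoint from a $w_1w_3$-link through $B_1-t$. So $(w_1,b,w_3)$ is a standard crossing, contrary to Lemma~\ref{jump}.

By reflection we may therefore assume $c_1<b<w_1$. Then $c_1$ has a neighbor $d\in B_0$. As $S$ is tight, $B_1+W$ has disjoint paths $P_1,P_2,P_3$ from $w_1,w_2,w_3$, respectively, to $\{d,s,t\}$.
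If $P_j$ ends at $d$ with $j\ne1$, then $c_1d\cup P_j$ and $P_1\cup U\cup P_{5-j}$ form (c). So $P_1$ ends at $d$. Name $s$ and $t$ so that $P_2$ ends at $s$ and $P_3$ ends at $t$, and choose $Q$ accordingly.

If $g\in V(tUy_1-y_1)$, then Lemma~\ref{shapes}$(ii)$ applies to the cycle $bXw_3\cup P_3\cup tUg\cup Q$ and the paths $P_1\cup dc_1\cup c_1Xx_1$, $P_2\cup sUy_1$ and $w_3Xx_2$.
So $g\in V(y_1Us-s)$, and $Q':=Q\cup gUt\cup P_3$ is a $bw_3$-link through $y_1$. Take a path in $B_1$ from $P_1$ to $P_2\cup P_3$. If it ends on $P_3$, we obtain a $w_1w_3$-link disjoint from $P_2\cup sUy_1$, which is (a).
If it ends on $P_2$, we obtain a $c_1w_2$-link disjoint from $Q'$, which is (c). This proves (1).

\medskip
By (1), $D:=B_0\cup V(\Int(c_1Xc_2))$ is a fragment of $H$ with $N(D)=\{c_1,c_2,s,t\}$. Let $J$ be obtained from $H[D\cup N(D)]$ by deleting the edge $x_1x_2$, if present, and adding the vertex $y_1$ and the two edges $y_1s,y_1t$.

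\begin{itemize}
\item[(2)] $J$ has a cross on the sequence consisting of the vertices of $c_1Xc_2$, in order, followed by $y_1$.
\end{itemize}
We check the hypothesis of Lemma~\ref{2path}. Suppose $D'\subseteq V(B_1)$ has $|D'|\ge2$ and $|N_J(D')|\le3$. Note that $y_1\in N_J(D')$ if $D'$ meets $S$.
If $S\not\subseteq D'$, then $D'-S$ is nonempty and has at most three neighbors in $H$, which is impossible. If $S\subseteq D'$, then $N_J(D')-\{y_1\}$ has at most two vertices, avoids $S$, and meets every path from $W$ to $S$ in $B_1+W$.
So it is a neck of $B+W$ contained in $I(S)$, contrary to Lemma~\ref{neck}.

Thus, if (2) fails, $J$ can be drawn in a disc with $c_1,c_2,y_1$ on the boundary. After deleting $y_1$, all of $c_1,c_2,s,t$ are incident with the outer face. So $D$ is a planar fragment, a contradiction.

\medskip
Let $H'\subseteq H$ be the union of $J-y_1$, $U$, $X$ and the triangle $x_1x_2y_1x_1$. Then $B':=H'-X=B_1\cup U$ is 2-connected, and $(H',X)$ is a frame. Replacing the edge $y_1s$ or $y_1t$, if it is used in (2), by the corresponding subpath of $U$,
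we obtain a cross over $X$ in $H'$. By Lemmas~\ref{standard}, \ref{jump} and \ref{beyond}, $B'+W$ has a neck $S'$ such that some vertex $g$ of $B'-y_1$ outside $I(S')\cup S'$ has degree at least 3 in $H'$.

But $S$ is still a tight neck of $B'+W$, with the same inside. So $I(S)\subseteq I(S')$ by Lemma~\ref{neck}, and hence $V(B_1)\subseteq I(S')\cup S'$. Thus $g$ lies in $\Int(U)-y_1$, and all vertices there have degree 2 in $H'$.
This contradiction completes the proof. \qed

\bigskip
\noindent{\it Proof of Theorem~\ref{main}.} Suppose that $(i)$, $(ii)$ and $(iii)$ all fail. By Lemma~\ref{planar}, the 4-connected graph $H=G-y_2$ is nonplanar and has no planar fragment.
Since $y_1y_2\notin E(G)$, the vertex $y_1$ has degree at least 5 in $H$, and is not among any distinct $w_1,w_2,w_3\in N(y_2)-\{x_1,x_2\}$. So Theorem~\ref{four} applies with $W=\{w_1,w_2,w_3\}$, and $H^+$ is the graph in $(iv)$. \qed

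\end{document}
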